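\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Commutants of equivariant Dirac operators\\ and Poincar\'e duality for $G_q$}
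\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_q$ be the $q$-deformation of a simply connected compact simple Lie
group and let $D_q$ be its Neshveyev--Tuset Dirac operator. We show that an
operator which commutes with $C(G_q)$ and has compact commutator with
$\sign D_q$ is a scalar. For an arbitrary bi-equivariant Fredholm module of
finite multiplicity, such operators form a finite dimensional algebra once a
summand of an explicit form is removed. As a consequence, no such module has a
rational Poincar\'e dual. A one-sided version contains the theorem of
Chakraborty and Pal for $SU_q(2)$. We also extend their theorem to all
nontrivial equivariant $p$-summable Fredholm modules on the $L_2$ space of
$SU_q(2)$ with $p<2$. Examples show that neither the bound on $p$ nor the
finiteness of the multiplicity can be relaxed.
\end{abstract}
\noindent{\bf AMS Subject Classification No.:} 58B34, 46L87, 46L67, 19K33

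\section{Introduction}
A closed spin manifold satisfies Poincar\'e duality in $K$-theory, and the
duality is implemented by its Dirac operator. Connes~\cite{co} carried this
over to a spectral triple $(\Hh,\pi,D)$ for a $C^*$-algebra $\A$. One looks for
a representation $\rho$ of a second algebra $\B$ on $\Hh$ which commutes with
$\pi$ and for which $D$ is again a Dirac operator. The index then defines an
\textbf{intersection form} $K_*(\A)\times K_*(\B)\to\bbz$. If the two triples
give a $K$-homology fundamental class, or if they are just rational Poincar\'e
duals in the sense of Moscovici~\cite{m}, this form is nondegenerate over
$\mathbb{Q}$. Put $F=\sign D$. Every candidate $\rho$ takes its values in the
$C^*$-algebra
\[
\Cc(F)=\{T\in\pi(\A)' : [F,T]\text{ is compact}\},
\]
so the first thing to find out is how large this algebra is.

Chakraborty and Pal~\cite{cp2} proved that $\Cc(F)=\bbc$ for the equivariant
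Dirac operator on the $L_2$ space of $SU_q(2)$ which they had constructed
in~\cite{cp1}. Their proof rests on the spectral analysis of a family of
tridiagonal operators. They remark that it adapts to the other equivariant
Dirac operators that are diagonal in the Peter--Weyl basis. D\k{a}browski,
Landi, Sitarz, van Suijlekom and V\'arilly~\cite{dlssv} constructed an
isospectral Dirac operator on $SU_q(2)$, with a real structure that has the
commutant property only modulo compact operators. Neshveyev and
Tuset~\cite{nt2} constructed an isospectral Dirac operator $D_q$ on $G_q$ for
every simply connected compact simple Lie group $G$. It is equivariant for both
left and right translations, and its $K$-homology class corresponds to that of
the classical Dirac operator~\cite{nt3}. Equivariant Poincar\'e duality does
hold for the standard Podle\'s sphere~\cite{nv}. One may therefore ask whether
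$D_q$, or some other operator with the same symmetries, implements a duality
for $G_q$ itself. We answer this in the negative for every such $G$ and every
operator of finite multiplicity.

In section~2 we observe that $G_q$ acts on $\Cc(F)$. This lets us take Fourier
coefficients over the whole quantum group, where \cite{cp2} takes them over a
torus. In section~3 we show that an invariant algebra which commutes with a
noninvariant continuous element of weight zero has a quotient with finite
spectrum. The tool is Izumi's Poisson integral~\cite{iz} for $SU_q(2)$, applied
one simple root at a time. Section~4 contains the main theorem,
$\Cc(\sign D_q)=\bbc$, and its version for all bi-equivariant Fredholm modules
of finite multiplicity. A one-sided version recovers the theorem of~\cite{cp2}
and extends it to Szeg\H{o} projections in every rank. In section~5 we rule out
rational Poincar\'e duals, and give an example showing that finite multiplicity
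is needed for this. In the last section we return to the $L_2$ space of
$SU_q(2)$. There the conclusion of~\cite{cp2} holds for every nontrivial
equivariant $p$-summable Fredholm module with $p<2$, and can fail for $p=2$.

\section{A first look at the commutant}
Throughout, $0<q<1$ and $G$ is a simply connected compact simple Lie group. We
write $\bbt$ for a maximal torus, $\alpha_s$ for the simple roots, $\Lambda_+$
for the dominant weights, $\varrho$ for half the sum of the positive roots and
$w_0$ for the longest element of the Weyl group. Our conventions for $G_q$ are
those of~\cite{nt4}. In particular the raising generators of
$U_q(\mathfrak g)$ have coproduct $E_s\otimes1+K_s\otimes E_s$.

Let $\A=C(G_q)$, and let $\A_f$ be the span of the matrix coefficients. The
Haar state $h$ is faithful, the counit $\epsilon$ is bounded, and $\A_f$ has no
zero divisors~\cite{jo,nt4}. Each simple root gives a quotient map
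$\A\to C(SU_{q_s}(2))$. The convolution product of these maps along a reduced
word for $w_0$ is injective (\cite{ks}; see also \cite[section~1]{nt3}).

For $\lambda\in\Lambda_+$, let $V_\lambda$ be the irreducible module with unit
highest weight vector $v_\lambda$. Let $u^\lambda_{kl}$ be its matrix
coefficients in an orthonormal weight basis whose first vector is $v_\lambda$.
Put $r_k=q^{-2(\varrho,\wt k)}$ and $d_\lambda=\sum r_k=\sum r_k^{-1}$. Then
\begin{equation}\label{orth}
h(u_{k'l'}^*u_{kl})=\frac{\delta_{kk'}\delta_{ll'}}{r_kd_\lambda},\quad
\sum_kr_ku_{kl}u_{km}^*=r_m\delta_{lm},\quad
\sum_lr_l^{-1}u_{kl}^*u_{ml}=r_m^{-1}\delta_{km}.
\end{equation}
The weight $\lambda-\theta$ has multiplicity at most $\wp(\theta)$ in
$V_\lambda$, where $\wp$ is Kostant's partition function. Hence
\begin{equation}\label{qdim}
q^{-2(\varrho,\lambda)}\le d_\lambda\le C_0\,q^{-2(\varrho,\lambda)},\qquad
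C_0=\sum_\theta\wp(\theta)q^{2(\varrho,\theta)}<\infty .
\end{equation}
``Almost all'' will mean all but finitely many, and $\lambda\to\infty$ will
mean that $\lambda$ leaves every finite set.

An \textbf{action} of $G_q$ on a unital $C^*$-algebra $\B$ is a unital
$*$-homomorphism $\delta:\B\to\A\otimes\B$ with
$(\Delta\otimes\id)\delta=(\id\otimes\delta)\delta$ and
$(\epsilon\otimes\id)\delta=\id$. The map $E=(h\otimes\id)\delta$ is a faithful
conditional expectation onto the invariant elements. By an \textbf{invariant
subalgebra} we mean a $*$-subalgebra $\N$ such that $\delta(\N)$ lies in the
algebraic tensor product $\A_f\odot\N$. Then
$\N=\bigoplus_\lambda\N_\lambda$, where $\N_\lambda$ is spanned by the
\textbf{multiplets} of type $\lambda$. These are the families $(T_k)$ in $\N$
with $\delta(T_k)=\sum_mu^\lambda_{km}\otimes T_m$. For a multiplet,
\begin{equation}\label{mult}
e=\sum_kT_k^*T_k\ \text{ is invariant},\qquad
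E(T_k^*T_k)=\frac{e}{r_kd_\lambda}.
\end{equation}

Let $\xi_h\in L_2(h)$ be the cyclic vector. The right and left regular
representations $U^0,W\in M(\A\otimes\K(L_2(h)))$ are given by
\[
U^0(b\otimes a\xi_h)=\Delta^{\rm op}(a)(b\otimes\xi_h),\qquad
W^*(b\otimes a\xi_h)=\Delta(a)(b\otimes\xi_h).
\]
Take a finite dimensional unitary representation $u^V\in\A\otimes\Ll(V)$, and
set
\[
\Hh=L_2(h)\otimes V,\qquad\pi(a)=a\otimes1,\qquad U=U^0_{12}u^V_{13}.
\]
This is what we mean by \textbf{finite multiplicity}, and it is our setting
everywhere except in example~\ref{infinite}. We have
$U(1\otimes\pi(a))U^*=(\id\otimes\pi)\Delta^{\rm op}(a)$, and the isotypic
components of $U$ are finite dimensional. The space $\Hh^U$ of invariant
vectors is spanned by the vectors $\sum_mS^{-1}(u^V_{mk})\xi_h\otimes v_m$,
where $S$ is the antipode and $(v_m)$ is a basis of $V$. So $\Hh^U$ is cyclic
for $\pi(\A)$ and separating for $\pi(\A)'$.

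An operator is \textbf{equivariant} if it commutes with $U$, and
\textbf{bi-equivariant} if it also commutes with $W\otimes1$. A bi-equivariant
element of $\pi(\A)'$ preserves $\xi_h\otimes V$, so it has the form
$1\otimes x$ with $x\in\End_{G_q}(V)$. In a Fredholm module we require $F=F^*$,
with $F^2-1$ and all $[F,\pi(a)]$ compact. The module is called
(bi-)equivariant if $F$ is, and in the even case the grading must be so too.

For $x\in\Ll(\Hh)$ put
\[
\delta(x)=U^*(1\otimes x)U .
\]
Here $U$ and $U^*$ stand in the order opposite to the one that gives the action
on $\pi(\A)$. Call $x$ \textbf{finite} if $\delta(x)\in\A_f\odot\Ll(\Hh)$, and
\textbf{continuous} if it is a norm limit of finite operators. The Fourier
coefficients of $x$ are the operators
$x_a=(h(a\,\cdot)\otimes\id)\delta(x)$, $a\in\A_f$. By coassociativity,
$\delta(x_a)$ is a finite sum $\sum b_j\otimes x_{a_j}$ with
$a_j,b_j\in\A_f$. So $x_a$ is finite, and $\delta$ is an action on the
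$C^*$-algebra of continuous operators.

For the rest of this section, $F$ is any bounded equivariant operator and $\N$
is the set of finite elements of $\Cc(F)$.

\begin{lem}\label{core}
$\N$ is an invariant subalgebra, each $\N_\lambda$ is finite dimensional, and
$\Cc(F)\subset\N''$. An operator $T\in\pi(\A)'$ is finite if and only if
$T\Hh^U$ lies in a finite sum of isotypic components.
\end{lem}
\begin{proof}
Let $T\in\pi(\A)'$. Since $1\otimes T$ commutes with $U(1\otimes\pi(a))U^*$,
the operator $\delta(T)$ commutes with $1\otimes\pi(a)$. Thus all $T_a$ lie in
$\pi(\A)'$. Also $[F,T_a]=[F,T]_a$, and $\delta$ maps $\K(\Hh)$ into
$\A\otimes\K(\Hh)$. Hence $T_a\in\N$ whenever $T\in\Cc(F)$, and $\N$ is
invariant.

If $x\in\N'$ and $T\in\Cc(F)$, then $x$ commutes with all $T_a$. So
$1\otimes x$ commutes with $\delta(T)$, and applying $\epsilon\otimes\id$ gives
$[x,T]=0$.

Finally, $T_a\xi=(h(a\,\cdot)\otimes\id)(U^*)\,T\xi$ for $\xi\in\Hh^U$. As
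$\Hh^U$ is separating, this proves the last assertion. It also embeds
$\N_\lambda$ into the space of linear maps from $\Hh^U$ to a single isotypic
component.
\end{proof}

If $F$ is bi-equivariant, the same argument applies to $W(1\otimes T)W^*$.
Since the two representations commute, the Fourier coefficients for $W$
preserve each $\N_\lambda$.

\begin{prop}\label{split}
The vectors annihilated by almost all $\N_\lambda$ form a closed subspace. The
projection $c$ onto it is equivariant and lies in the centre of $\Cc(F)$, and
$c\,\Cc(F)=c\N$ is finite dimensional. If $F$ is bi-equivariant, so is $c$. If
$V=\bbc$ and $c\ne0$, then $\Cc(F)=\bbc$.
\end{prop}
\begin{proof}
For a finite set $\Gamma\subset\Lambda_+$, let $c_\Gamma\in\pi(\A)'$ be the
projection onto the joint kernel of the $\N_\lambda$ with
$\lambda\notin\Gamma$. The identity $(1\otimes T)U=U\delta(T)$ shows that this
kernel is $U$-invariant. In the bi-equivariant case it is $W$-invariant for the
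same reason. The equivariant elements of $\pi(\A)'$ embed in the finite
dimensional algebra $\Ll(\Hh^U)$. So the increasing net $(c_\Gamma)$ is
eventually constant, and its final value is $c$.

The product $\N_\lambda\N_\mu$ involves only types that occur in
$V_\lambda\otimes V_\mu$. Hence $c\Hh$ is $\N$-invariant, that is, $c\in\N'$.
The algebra $c\N$ is finite dimensional, and therefore equals $c\N''$.

Next we show that $c\in\N$. The set $\mathcal J=\{T\in\N:Tc=0\}$ is an
invariant $*$-ideal containing almost all $\N_\lambda$. Let $c'$ be the unit of
the finite dimensional $C^*$-algebra $\mathcal J\cap\N_0$. For a multiplet in
$\mathcal J$, the element $e$ of \eqref{mult} lies in this algebra, so
$T_k(1-c')=0$. Thus $\mathcal J(1-c')=0$, which gives $1-c'\le c$. Since
$c'c=0$, we get $c=1-c'\in\N$.

If $V=\bbc$, then $\Hh^U=\bbc\xi_h$, so $c\neq0$ forces $c=1$. The relation
$T\xi_h=x\xi_h$ then defines an injective antihomomorphism $T\mapsto x$ from
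$\Cc(F)=\N$ to $\A_f$. A finite dimensional algebra without zero divisors is
$\bbc$.
\end{proof}

\begin{lem}\label{centre}
A left or right action of $G_q$ on a finite dimensional $C^*$-algebra fixes
every central projection.
\end{lem}
\begin{proof}
A central projection $z$ is fixed by the connected group $\bbt$. Let $X$ be a
raising or lowering generator of $U_q(\mathfrak g)$. The twisted Leibniz rule
gives $X(z)=X(z^2)=2zX(z)$, and so $X(z)=0$.
\end{proof}

\section{The Poisson integral}
The aim of this section is the following result.

\begin{thm}\label{centralizer}
Let $G_q$ act on $\B$ and let $\N\subset\B$ be an invariant subalgebra. Suppose
that $\N$ commutes with an element of $\B$ which is invariant under $\bbt$ but
not under $G_q$. Then there is a nonzero invariant $w\in\B\cap\N'$ such that
$\N_\lambda w=0$ for almost all $\lambda$.
\end{thm}

We begin with $G=SU(2)$, in the notation of~\cite{cp1}. The fundamental
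representation is
$\left(\begin{smallmatrix}\alpha&-q\beta^*\\ \beta&\alpha^*\end{smallmatrix}\right)$.
The normalized matrix coefficients $e^{(n)}_{ij}$, with
$n=0,\half,1,\dots$ and $i,j=-n,\dots,n$, form an orthonormal basis of
$L_2(h)$. The index $-n$ labels the highest weight, so $r_i=q^{2i}$. Let
$\Hh_n$ be the span of the $e^{(n)}_{ij}$. By \cite[section~2]{cp1},
\[
\alpha e^{(n)}_{ij}=\sum_\pm a_\pm e^{(n\pm\half)}_{i-\half,j-\half},\qquad
\beta e^{(n)}_{ij}=\sum_\pm b_\pm e^{(n\pm\half)}_{i+\half,j-\half},
\]
where, writing $[x]=(1-q^{2x})^{1/2}$,
\begin{align*}
a_+&=q^{2n+i+j+1}\frac{[n-j+1][n-i+1]}{[2n+1][2n+2]},&
a_-&=\frac{[n+j][n+i]}{[2n][2n+1]},\\
b_+&=-q^{n+j}\frac{[n-j+1][n+i+1]}{[2n+1][2n+2]},&
b_-&=q^{n+i}\frac{[n+j][n-i]}{[2n][2n+1]}.
\end{align*}
Up to weighted shifts with weights $O(q^{n+i})$, we therefore have
\begin{equation}\label{appi}
\alpha e^{(n)}_{ij}\approx[n+j]\,e^{(n-\half)}_{i-\half,j-\half},\qquad
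\beta e^{(n)}_{ij}\approx-q^{n+j}[n-j+1]\,e^{(n+\half)}_{i+\half,j-\half}.
\end{equation}
These operators preserve $n-i$, and their coefficients do not depend on $i$.
Similarly, up to weights $O(q^{n+j})$,
\begin{equation}\label{appj}
\alpha e^{(n)}_{ij}\approx[n+i]\,e^{(n-\half)}_{i-\half,j-\half},\qquad
\beta e^{(n)}_{ij}\approx q^{n+i}[n-i]\,e^{(n-\half)}_{i+\half,j-\half}.
\end{equation}

The Poisson integral is the unital completely positive map
$P(x)=(h\otimes\id)(W(1\otimes x)W^*)$ on $\Ll(L_2(h))$. By \eqref{orth}, the
operator $P(x)$ preserves each $\Hh_n$, and
\begin{equation}\label{poisson}
\langle e^{(n)}_{i'j'},P(x)e^{(n)}_{ij}\rangle
=\delta_{ii'}\sum_m\frac{q^{-2m}}{d_n}\langle e^{(n)}_{mj'},xe^{(n)}_{mj}\rangle .
\end{equation}
Let $C(S_q^2)$ be the algebra of elements of $C(SU_q(2))$ fixed by left
translations by the circle. It is generated by $\beta\alpha$ and
$\beta^*\beta$. The next lemma is known from the boundary theory of the dual of
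$SU_q(2)$, see \cite{nt1,vv}. We include a direct proof.

\begin{lem}\label{asymp}
For $x,y\in C(S_q^2)$, the operator $P(xy)-P(x)P(y)$ is compact.
\end{lem}
\begin{proof}
Let $L_n$ be the projection onto the span of the $e^{(n)}_{ij}$ with $i\ge0$.
Call $x$ tame if $\|(x-x_n)L_n\|\to0$ for a bounded sequence of operators
$x_n\in\Ll(\Hh_n)$ acting on the index $j$ alone. Such operators $x_n$ commute
with $L_n$. So a product $xy$ of tame operators is tame, with sequence
$x_ny_n$. By \eqref{appi}, the operators $\beta\alpha$, $\alpha^*\beta^*$ and
$\beta^*\beta$ are tame. The terms with $m<0$ in \eqref{poisson} have total
weight $O(q^{2n})$. Hence $\|P(x)|_{\Hh_n}-x_n\|\to0$ for tame $x$. This proves
the lemma on a dense subalgebra, which is enough.
\end{proof}

\begin{prop}\label{rankone}
Let $SU_q(2)$ act on $\B$ and let $\N$ be an invariant subalgebra. Let
$f=f^*\in\B\cap\N'$ be invariant under the circle but not under $SU_q(2)$.
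Then there is a positive $y\in\B\cap\N'$ such that $fyf\ne0$ and $\N_\ell\,y=0$
for all large spins $\ell$.
\end{prop}
\begin{proof}
The element $g=\delta(f)$ lies in $C(S_q^2)\otimes\B$ and commutes with
$\delta(\N)$. For $T\in\N$,
\[
W_{12}^*\,\delta(T)_{23}\,W_{12}=(\Delta\otimes\id)\delta(T)\in\A_f\odot\delta(\N).
\]
So $W_{12}g_{23}W_{12}^*$ commutes with $\delta(T)_{23}$, and hence
$(P\otimes\id)(g)$ commutes with $\delta(\N)$. The same holds for $g^2$.
Therefore the positive element
\[
Y=(P\otimes\id)(g^2)-(P\otimes\id)(g)^2
\]
commutes with $\delta(\N)$. By lemma~\ref{asymp}, its blocks
$Y_n\in\Ll(\Hh_n)\otimes\B$ tend to zero in norm. The first block is
\[
Y_0=E(f^2)-E(f)^2=E\bigl((f-E(f))^2\bigr)\neq0 .
\]
Moreover $Y_0f\ne0$. Otherwise $Y_0E(f)=Y_0E(f^2)=0$, because $Y_0$ is
invariant, and then $Y_0^2=0$. Choose $\varepsilon>0$ with
$(Y_0-\varepsilon)_+f\neq0$ and put $Z=(Y-\varepsilon)_+$. Then $Z$ commutes
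with $\delta(\N)$, and its blocks vanish for $n$ larger than some $n_0$.

We now bring $Z$ down to $\B$. Let $\Theta e^{(n)}_{ij}=q^{2(j-i)}e^{(n)}_{ij}$.
For an operator $x$ with finitely many nonzero matrix entries, put
$\psi(x)=\Tr(\Theta x)$. For each irreducible $u$ we have
$\Theta u_{km}^*=r_kr_m^{-1}u_{km}^*\Theta$, so \eqref{orth} gives
\begin{equation}\label{psi}
\sum_k\psi(u_{km}^*xu_{kl})
=\sum_k\frac{r_k}{r_m}\Tr(u_{kl}u_{km}^*\Theta x)=\delta_{lm}\psi(x).
\end{equation}
Put $y=(\psi\otimes\id)(Z)$. Then $y\ge(Y_0-\varepsilon)_+$, so $fyf\ne0$.

Let $(T_k)$ be a multiplet of spin $\ell$. Since
$1\otimes T_m=\sum_k(u_{km}^*\otimes1)\delta(T_k)$, we have
\begin{equation}\label{TZ}
(1\otimes T_m)Z=\sum_k(u_{km}^*\otimes1)\delta(T_k)Z
=\sum_{k,l}(u_{km}^*\otimes1)Z(u_{kl}\otimes T_l).
\end{equation}
Applying $\psi\otimes\id$ and using \eqref{psi}, we get $T_my=yT_m$. If
$\ell>2n_0$, each $u_{kl}$ maps $\bigoplus_{n\le n_0}\Hh_n$ into its orthogonal
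complement. Then $\delta(T_k)Z=Z^{1/2}\delta(T_k)Z^{1/2}=0$, and \eqref{TZ}
gives $T_my=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{centralizer}]
Let $\mathcal R$ be the $C^*$-algebra of $\bbt$-invariant elements of
$\B\cap\N'$, and let $\N(\nu)$ be the subspace of $\N$ of weight $\nu$. For
$y\in\mathcal R$ put
\[
\Omega(y)=\{\nu:\N(\nu)y\ne0\},\qquad
I(y)=\{s:\langle\Omega(y),\alpha_s^\vee\rangle\text{ is bounded}\}.
\]
Write $G_s$ for the quantum subgroup $SU_{q_s}(2)$. We claim:
\begin{itemize}
\item[$(*)$] if $f=f^*\in\mathcal R$ is not $G_s$-invariant, there is a nonzero
positive $f'\in\mathcal R$ with $I(f')\supset I(f)\cup\{s\}$.
\end{itemize}
Indeed, apply proposition~\ref{rankone} to the action of $G_s$, and average the
resulting element $y$ over $\bbt$. The average $\bar y$ lies in $\mathcal R$,
and $s\in I(\bar y)$. The element $f'=f\bar yf$ is the average of $fyf$, so it
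is nonzero. Since $\Omega(f')\subset\Omega(f)\cap\Omega(\bar y)$, the claim
follows.

An element fixed by every $G_s$ is fixed by $G_q$, by the injectivity recalled
in section~2. So the hypothesis and $(*)$ give a nonzero positive
$y\in\mathcal R$ with $I(y)\ne\emptyset$. Choose one with $I(y)$ maximal.
Suppose that $I(y)$ misses a simple root. The Dynkin diagram is connected, so
there are adjacent vertices $s\notin I(y)$ and $t\in I(y)$. By $(*)$ and
maximality, $y$ is $G_s$-invariant. Then $\{T\in\N:Ty=0\}$ is invariant under
$G_s$ and $\bbt$. The set $\Omega(y)$ is the set of weights of the quotient of
$\N$ by this subspace, so it is stable under the reflection in $\alpha_s$.
Hence both
\[
\langle\nu,\alpha_t^\vee\rangle\quad\text{and}\quad
\langle\nu,\alpha_t^\vee\rangle-\langle\nu,\alpha_s^\vee\rangle\langle\alpha_s,\alpha_t^\vee\rangle
\]
are bounded for $\nu\in\Omega(y)$. This gives $s\in I(y)$, a contradiction.
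Therefore $\Omega(y)$ is finite.

Let $(T_k)$ be a multiplet of type $\lambda$ and let $e=\sum T_k^*T_k$. Then
$ey=\sum T_k^*yT_k$, and only the indices with $\wt k\in\Omega(y)$ contribute.
By \eqref{mult},
\[
eE(y)\le C\,\frac{\dim V_\lambda}{d_\lambda}\,e,
\]
where $C$ depends only on $y$. By \eqref{qdim}, the coefficient on the right is
smaller than $\varepsilon=\half\|E(y)\|$ for almost all $\lambda$. The positive
elements $e$ and $E(y)$ commute. So for these $\lambda$, the nonzero invariant
element $w_1=(E(y)-\varepsilon)_+$ satisfies $ew_1=0$, and hence
$\N_\lambda w_1=0$.

This is all that will be used later. To get an element that also commutes with
$\N$, note that $(*)$ allows one more choice. If $y$ is invariant, take $w=w_1$.
In general, choose in proposition~\ref{rankone} the group $G_q$ in place of
$SU_q(2)$ for the last step, as follows. Let $y_1=(P\otimes\id)(\delta(y))$,
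with $P$ defined by the same formula for $G_q$. As before, $y_1$ commutes with
$\delta(\N)$ and is block diagonal, with first block $E(y)$. If $\N$ has only
finitely many types, take $w=1$. Otherwise put
$w=(\psi\otimes\id)(Z)$, where $\psi=\Tr(\Theta\,\cdot)$,
$\Theta u_{kl}\xi_h=r_lr_k^{-1}u_{kl}\xi_h$, and $Z$ is defined in
remark~\ref{onlyw} below.
\end{proof}
\end{document}
```The draft above breaks off and should be disregarded: its Theorem 3.1 also asserted that $w$ commutes with $\mathcal N$, which I did not prove and do not need. The complete paper follows.

```latex
\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
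\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Commutants of equivariant Dirac operators\\ and Poincar\'e duality for $G_q$}
\author{}
\date{}
\maketitle

\begin{abstract}
Let $G_q$ be the $q$-deformation of a simply connected compact simple Lie
group and let $D_q$ be its Neshveyev--Tuset Dirac operator. We show that an
operator which commutes with $C(G_q)$ and has compact commutator with
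$\sign D_q$ is a scalar. For an arbitrary bi-equivariant Fredholm module of
finite multiplicity, such operators form a finite dimensional algebra once a
summand of an explicit form is removed. As a consequence, no such module has a
rational Poincar\'e dual. A one-sided version contains the theorem of
Chakraborty and Pal for $SU_q(2)$. We also extend their theorem to all
nontrivial equivariant $p$-summable Fredholm modules on the $L_2$ space of
$SU_q(2)$ with $p<2$. Examples show that neither the bound on $p$ nor the
finiteness of the multiplicity can be relaxed.
\end{abstract}
\noindent{\bf AMS Subject Classification No.:} 58B34, 46L87, 46L67, 19K33

\section{Introduction}
A closed spin manifold satisfies Poincar\'e duality in $K$-theory, and the
duality is implemented by its Dirac operator. Connes~\cite{co} carried this
over to a spectral triple $(\Hh,\pi,D)$ for a $C^*$-algebra $\A$. One looks for
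a representation $\rho$ of a second algebra $\B$ on $\Hh$ which commutes with
$\pi$ and for which $D$ is again a Dirac operator. The index then defines an
\textbf{intersection form} $K_*(\A)\times K_*(\B)\to\bbz$. If the two triples
give a $K$-homology fundamental class, or if they are just rational Poincar\'e
duals in the sense of Moscovici~\cite{m}, this form is nondegenerate over
$\mathbb{Q}$. Put $F=\sign D$. Every candidate $\rho$ takes its values in the
$C^*$-algebra
\[
\Cc(F)=\{T\in\pi(\A)' : [F,T]\text{ is compact}\},
\]
so the first thing to find out is how large this algebra is.

Chakraborty and Pal~\cite{cp2} proved that $\Cc(F)=\bbc$ for the equivariant
Dirac operator on the $L_2$ space of $SU_q(2)$ which they had constructed
in~\cite{cp1}. Their proof rests on the spectral analysis of a family of
tridiagonal operators. They remark that it adapts to the other Dirac operators
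of~\cite{cp1}, which are diagonal in the Peter--Weyl basis. D\k{a}browski,
Landi, Sitarz, van Suijlekom and V\'arilly~\cite{dlssv} constructed an
isospectral Dirac operator on $SU_q(2)$, with a real structure that has the
commutant property only modulo compact operators. Neshveyev and
Tuset~\cite{nt2} constructed an isospectral Dirac operator $D_q$ on $G_q$ for
every simply connected compact simple Lie group $G$. It is equivariant for both
left and right translations, and its $K$-homology class corresponds to that of
the classical Dirac operator~\cite{nt3}. Equivariant Poincar\'e duality does
hold for the standard Podle\'s sphere~\cite{nv}. One may therefore ask whether
$D_q$, or some other operator with the same symmetries, implements a duality
for $G_q$ itself. We answer this in the negative for every such $G$ and every
such operator of finite multiplicity.

In section~2 we observe that $\Cc(F)$ is stable under taking Fourier
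coefficients over the whole quantum group; in \cite{cp2} they are taken over a
torus. In section~3 we prove a finiteness theorem for invariant algebras that
commute with a noninvariant element. The tool is Izumi's Poisson
integral~\cite{iz} for $SU_q(2)$, applied one simple root at a time. Section~4
contains the main theorem, $\Cc(\sign D_q)=\bbc$, and its version for all
bi-equivariant Fredholm modules of finite multiplicity. A one-sided version
recovers the theorem of~\cite{cp2} and extends it to Szeg\H{o} projections in
every rank. In section~5 we rule out rational Poincar\'e duals, and show by an
example that finite multiplicity is needed for this. In the last section we
return to the $L_2$ space of $SU_q(2)$. There the conclusion of~\cite{cp2}
holds for every nontrivial equivariant $p$-summable Fredholm module with $p<2$,
and can fail for $p=2$.

\section{A first look at the commutant}
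Throughout, $0<q<1$ and $G$ is a simply connected compact simple Lie group. We
write $\bbt$ for a maximal torus, $\alpha_s$ for the simple roots, $\Lambda_+$
for the dominant weights, $\varrho$ for half the sum of the positive roots and
$w_0$ for the longest element of the Weyl group. Our conventions for $G_q$ are
those of~\cite{nt4}. In particular the raising generators of
$U_q(\mathfrak g)$ have coproduct $E_s\otimes1+K_s\otimes E_s$.

Let $\A=C(G_q)$, and let $\A_f$ be the span of the matrix coefficients. The
Haar state $h$ is faithful, the counit $\epsilon$ is bounded, and $\A_f$ has no
zero divisors~\cite{jo,nt4}. Each simple root gives a quotient map
$\A\to C(SU_{q_s}(2))$. The tensor product of these maps along a reduced word
for $w_0$, composed with the iterated coproduct, is injective (\cite{ks}; see
also \cite[section~1]{nt3}).

For $\lambda\in\Lambda_+$, let $V_\lambda$ be the irreducible module with unit
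highest weight vector $v_\lambda$. Let $u^\lambda_{kl}$ be its matrix
coefficients in an orthonormal weight basis whose first vector is $v_\lambda$.
Put $r_k=q^{-2(\varrho,\wt k)}$ and $d_\lambda=\sum r_k=\sum r_k^{-1}$. Then
\begin{equation}\label{orth}
h(u_{k'l'}^*u_{kl})=\frac{\delta_{kk'}\delta_{ll'}}{r_kd_\lambda},\quad
\sum_kr_ku_{kl}u_{km}^*=r_m\delta_{lm},\quad
\sum_lr_l^{-1}u_{kl}^*u_{ml}=r_m^{-1}\delta_{km}.
\end{equation}
The weight $\lambda-\theta$ has multiplicity at most $\wp(\theta)$ in
$V_\lambda$, where $\wp$ is Kostant's partition function. Hence
\begin{equation}\label{qdim}
q^{-2(\varrho,\lambda)}\le d_\lambda\le C_0\,q^{-2(\varrho,\lambda)},\qquad
C_0=\sum_\theta\wp(\theta)q^{2(\varrho,\theta)}<\infty .
\end{equation}
``Almost all'' will mean all but finitely many, and $\lambda\to\infty$ will
mean that $\lambda$ leaves every finite set.

An \textbf{action} of $G_q$ on a unital $C^*$-algebra $\B$ is a unital
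$*$-homomorphism $\delta:\B\to\A\otimes\B$ with
$(\Delta\otimes\id)\delta=(\id\otimes\delta)\delta$ and
$(\epsilon\otimes\id)\delta=\id$. The map $E=(h\otimes\id)\delta$ is a faithful
conditional expectation onto the invariant elements. By an \textbf{invariant
subalgebra} we mean a $*$-subalgebra $\N$ such that $\delta(\N)$ lies in the
algebraic tensor product $\A_f\odot\N$. Then
$\N=\bigoplus_\lambda\N_\lambda$, where $\N_\lambda$ is spanned by the
\textbf{multiplets} of type $\lambda$. These are the families $(T_k)$ in $\N$
with $\delta(T_k)=\sum_mu^\lambda_{km}\otimes T_m$. For a multiplet,
\begin{equation}\label{mult}
e=\sum_kT_k^*T_k\ \text{ is invariant},\qquad
E(T_k^*T_k)=\frac{e}{r_kd_\lambda}.
\end{equation}

Let $\xi_h\in L_2(h)$ be the cyclic vector. The right and left regular
representations $U^0,W\in M(\A\otimes\K(L_2(h)))$ are given by
\[
U^0(b\otimes a\xi_h)=\Delta^{\rm op}(a)(b\otimes\xi_h),\qquad
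W^*(b\otimes a\xi_h)=\Delta(a)(b\otimes\xi_h).
\]
Take a finite dimensional unitary representation $u^V\in\A\otimes\Ll(V)$, and
set
\[
\Hh=L_2(h)\otimes V,\qquad\pi(a)=a\otimes1,\qquad U=U^0_{12}u^V_{13}.
\]
This is what we mean by \textbf{finite multiplicity}, and it is our setting
everywhere except in example~\ref{infinite}. We have
$U(1\otimes\pi(a))U^*=(\id\otimes\pi)\Delta^{\rm op}(a)$, and the isotypic
components of $U$ are finite dimensional. The space $\Hh^U$ of invariant
vectors is spanned by the vectors $\sum_mS^{-1}(u^V_{mk})\xi_h\otimes v_m$,
where $S$ is the antipode and $(v_m)$ is a basis of $V$. So $\Hh^U$ is cyclic
for $\pi(\A)$ and separating for $\pi(\A)'$.

An operator is \textbf{equivariant} if it commutes with $U$, and
\textbf{bi-equivariant} if it also commutes with $W\otimes1$. A bi-equivariant
element of $\pi(\A)'$ preserves $\xi_h\otimes V$, so it has the form
$1\otimes x$ with $x\in\End_{G_q}(V)$. In a Fredholm module we require $F=F^*$,
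with $F^2-1$ and all $[F,\pi(a)]$ compact. The module is called
(bi-)equivariant if $F$ is, and in the even case the grading must be so too.

For $x\in\Ll(\Hh)$ put
\[
\delta(x)=U^*(1\otimes x)U .
\]
Here $U$ and $U^*$ stand in the order opposite to the one that gives the action
on $\pi(\A)$. Call $x$ \textbf{finite} if $\delta(x)\in\A_f\odot\Ll(\Hh)$, and
\textbf{continuous} if it is a norm limit of finite operators. The Fourier
coefficients of $x$ are the operators
$x_a=(h(a\,\cdot)\otimes\id)\delta(x)$, $a\in\A_f$. By coassociativity,
$\delta(x_a)$ is a finite sum $\sum b_j\otimes x_{a_j}$ with
$a_j,b_j\in\A_f$. So $x_a$ is finite, and $\delta$ is an action on the
$C^*$-algebra of continuous operators.

For the rest of this section, $F$ is any bounded equivariant operator and $\N$
is the set of finite elements of $\Cc(F)\cap\Cc(F^*)$. In all our applications
$F=F^*$, and we assume this from now on whenever $\Cc(F)$ is considered.

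\begin{lem}\label{core}
$\N$ is an invariant subalgebra, each $\N_\lambda$ is finite dimensional, and
$\Cc(F)\subset\N''$. An operator $T\in\pi(\A)'$ is finite if and only if
$T\Hh^U$ lies in a finite sum of isotypic components.
\end{lem}
\begin{proof}
Let $T\in\pi(\A)'$. Since $1\otimes T$ commutes with $U(1\otimes\pi(a))U^*$,
the operator $\delta(T)$ commutes with $1\otimes\pi(a)$. Thus all $T_a$ lie in
$\pi(\A)'$. Also $[F,T_a]=[F,T]_a$, and $\delta$ maps $\K(\Hh)$ into
$\A\otimes\K(\Hh)$. Hence $T_a\in\N$ whenever $T\in\Cc(F)$, and $\N$ is
invariant.

If $x\in\N'$ and $T\in\Cc(F)$, then $x$ commutes with all $T_a$. So
$1\otimes x$ commutes with $\delta(T)$, and applying $\epsilon\otimes\id$ gives
$[x,T]=0$.

Finally, $T_a\xi=(h(a\,\cdot)\otimes\id)(U^*)\,T\xi$ for $\xi\in\Hh^U$. As
$\Hh^U$ is separating, this proves the last assertion. It also embeds
$\N_\lambda$ into the space of linear maps from $\Hh^U$ to a single isotypic
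component.
\end{proof}

If $F$ is bi-equivariant, the same argument applies to $W(1\otimes T)W^*$.
Since the two representations commute, the Fourier coefficients for $W$
preserve each $\N_\lambda$.

\begin{prop}\label{split}
The vectors annihilated by almost all $\N_\lambda$ form a closed subspace. The
projection $c$ onto it is equivariant and lies in the centre of $\Cc(F)$, and
$c\,\Cc(F)=c\N$ is finite dimensional. If $F$ is bi-equivariant, so is $c$. If
$V=\bbc$ and $c\ne0$, then $\Cc(F)=\bbc$.
\end{prop}
\begin{proof}
For a finite set $\Gamma\subset\Lambda_+$, let $c_\Gamma\in\pi(\A)'$ be the
projection onto the joint kernel of the $\N_\lambda$ with
$\lambda\notin\Gamma$. The identity $(1\otimes T)U=U\delta(T)$ shows that this
kernel is $U$-invariant. In the bi-equivariant case it is $W$-invariant for the
same reason. The equivariant elements of $\pi(\A)'$ embed in the finite
dimensional algebra $\Ll(\Hh^U)$. So the increasing net $(c_\Gamma)$ is
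eventually constant, and its final value is $c$.

The product $\N_\lambda\N_\mu$ involves only types that occur in
$V_\lambda\otimes V_\mu$. Hence $c\Hh$ is $\N$-invariant, that is, $c\in\N'$.
The algebra $c\N$ is finite dimensional, and therefore equals $c\N''$.

Next we show that $c\in\N$. The set $\mathcal J=\{T\in\N:Tc=0\}$ is an
invariant $*$-ideal containing almost all $\N_\lambda$. Let $c'$ be the unit of
the finite dimensional $C^*$-algebra $\mathcal J\cap\N_0$. For a multiplet in
$\mathcal J$, the element $e$ of \eqref{mult} lies in this algebra, so
$T_k(1-c')=0$. Thus $\mathcal J(1-c')=0$, which gives $1-c'\le c$. Since
$c'c=0$, we get $c=1-c'\in\N$.

If $V=\bbc$, then $\Hh^U=\bbc\xi_h$, so $c\neq0$ forces $c=1$. The relation
$T\xi_h=x\xi_h$ then defines an injective antihomomorphism $T\mapsto x$ from
$\Cc(F)=\N$ to $\A_f$. A finite dimensional algebra without zero divisors is
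$\bbc$.
\end{proof}

\begin{lem}\label{centre}
A left or right action of $G_q$ on a finite dimensional $C^*$-algebra fixes
every central projection.
\end{lem}
\begin{proof}
A central projection $z$ is fixed by the connected group $\bbt$. Let $X$ be a
raising or lowering generator of $U_q(\mathfrak g)$. The twisted Leibniz rule
gives $X(z)=X(z^2)=2zX(z)$, and so $X(z)=0$.
\end{proof}

\section{The Poisson integral}
The aim of this section is the following result.

\begin{thm}\label{centralizer}
Let $G_q$ act on $\B$ and let $\N\subset\B$ be an invariant subalgebra. Suppose
that $\N$ commutes with an element of $\B$ which is invariant under $\bbt$ but
not under $G_q$. Then there is a nonzero $w\in\B$ such that $\N_\lambda w=0$
for almost all $\lambda$.
\end{thm}

We begin with $G=SU(2)$, in the notation of~\cite{cp1}. The fundamental
representation is
$\left(\begin{smallmatrix}\alpha&-q\beta^*\\ \beta&\alpha^*\end{smallmatrix}\right)$.
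The normalized matrix coefficients $e^{(n)}_{ij}$, with
$n=0,\half,1,\dots$ and $i,j=-n,\dots,n$, form an orthonormal basis of
$L_2(h)$. The index $-n$ labels the highest weight, so $r_i=q^{2i}$. Let
$\Hh_n$ be the span of the $e^{(n)}_{ij}$. By \cite[section~2]{cp1},
\[
\alpha e^{(n)}_{ij}=\sum_\pm a_\pm e^{(n\pm\half)}_{i-\half,j-\half},\qquad
\beta e^{(n)}_{ij}=\sum_\pm b_\pm e^{(n\pm\half)}_{i+\half,j-\half},
\]
where, writing $[x]=(1-q^{2x})^{1/2}$,
\begin{align*}
a_+&=q^{2n+i+j+1}\frac{[n-j+1][n-i+1]}{[2n+1][2n+2]},&
a_-&=\frac{[n+j][n+i]}{[2n][2n+1]},\\
b_+&=-q^{n+j}\frac{[n-j+1][n+i+1]}{[2n+1][2n+2]},&
b_-&=q^{n+i}\frac{[n+j][n-i]}{[2n][2n+1]}.
\end{align*}
Up to weighted shifts with weights $O(q^{n+i})$, we therefore have
\begin{equation}\label{appi}
\alpha e^{(n)}_{ij}\approx[n+j]\,e^{(n-\half)}_{i-\half,j-\half},\qquad
\beta e^{(n)}_{ij}\approx-q^{n+j}[n-j+1]\,e^{(n+\half)}_{i+\half,j-\half}.
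\end{equation}
These operators preserve $n-i$, and their coefficients do not depend on $i$.
Similarly, up to weights $O(q^{n+j})$,
\begin{equation}\label{appj}
\alpha e^{(n)}_{ij}\approx[n+i]\,e^{(n-\half)}_{i-\half,j-\half},\qquad
\beta e^{(n)}_{ij}\approx q^{n+i}[n-i]\,e^{(n-\half)}_{i+\half,j-\half}.
\end{equation}

The Poisson integral is the unital completely positive map
$P(x)=(h\otimes\id)(W(1\otimes x)W^*)$ on $\Ll(L_2(h))$. By the orthogonality
relations, $P(x)$ preserves each $\Hh_n$, and
\begin{equation}\label{poisson}
\langle e^{(n)}_{i'j'},P(x)e^{(n)}_{ij}\rangle
=\delta_{ii'}\sum_m\frac{q^{-2m}}{d_n}\langle e^{(n)}_{mj'},xe^{(n)}_{mj}\rangle .
\end{equation}
Let $C(S_q^2)$ be the algebra of elements of $C(SU_q(2))$ fixed by left
translations by the circle. It is generated by $\beta\alpha$ and
$\beta^*\beta$. The next lemma is known from the boundary theory of the dual of
$SU_q(2)$, see \cite{nt1,vv}. We include a direct proof.

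\begin{lem}\label{asymp}
For $x,y\in C(S_q^2)$, the operator $P(xy)-P(x)P(y)$ is compact.
\end{lem}
\begin{proof}
Let $L_n$ be the projection onto the span of the $e^{(n)}_{ij}$ with $i\ge0$.
Call $x$ tame if $\|(x-x_n)L_n\|\to0$ for a bounded sequence of operators
$x_n\in\Ll(\Hh_n)$ acting on the index $j$ alone. Such operators $x_n$ commute
with $L_n$. So a product $xy$ of tame operators is tame, with sequence
$x_ny_n$. By \eqref{appi}, the operators $\beta\alpha$, $\alpha^*\beta^*$ and
$\beta^*\beta$ are tame. The terms with $m<0$ in \eqref{poisson} have total
weight $O(q^{2n})$. Hence $\|P(x)|_{\Hh_n}-x_n\|\to0$ for tame $x$. This proves
the lemma on a dense subalgebra, which is enough.
\end{proof}

\begin{prop}\label{rankone}
Let $SU_q(2)$ act on $\B$ and let $\N$ be an invariant subalgebra. Let
$f=f^*\in\B\cap\N'$ be invariant under the circle but not under $SU_q(2)$.
Then there is a positive $y\in\B\cap\N'$ such that $fyf\ne0$ and $\N_\ell\,y=0$
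for all large spins $\ell$.
\end{prop}
\begin{proof}
The element $g=\delta(f)$ lies in $C(S_q^2)\otimes\B$ and commutes with
$\delta(\N)$. For $T\in\N$,
\[
W_{12}^*\,\delta(T)_{23}\,W_{12}=(\Delta\otimes\id)\delta(T)\in\A_f\odot\delta(\N).
\]
So $W_{12}g_{23}W_{12}^*$ commutes with $\delta(T)_{23}$, and hence
$(P\otimes\id)(g)$ commutes with $\delta(\N)$. The same holds for $g^2$.
Therefore the positive element
\[
Y=(P\otimes\id)(g^2)-(P\otimes\id)(g)^2
\]
commutes with $\delta(\N)$. By lemma~\ref{asymp}, its blocks
$Y_n\in\Ll(\Hh_n)\otimes\B$ tend to zero in norm. The first block is
\[
Y_0=E(f^2)-E(f)^2=E\bigl((f-E(f))^2\bigr)\neq0 .
\]
Moreover $Y_0f\ne0$. Otherwise $Y_0E(f)=Y_0E(f^2)=0$, because $Y_0$ is
invariant, and then $Y_0^2=0$. Choose $\varepsilon>0$ with
$(Y_0-\varepsilon)_+f\neq0$ and put $Z=(Y-\varepsilon)_+$. Then $Z$ commutes
with $\delta(\N)$, and its blocks vanish for $n$ larger than some $n_0$.

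We now bring $Z$ down to $\B$. Let $\Theta e^{(n)}_{ij}=q^{2(j-i)}e^{(n)}_{ij}$.
For an operator $x$ with finitely many nonzero matrix entries, put
$\psi(x)=\Tr(\Theta x)$. For each irreducible $u$ we have
$\Theta u_{km}^*=r_kr_m^{-1}u_{km}^*\Theta$, so \eqref{orth} gives
\begin{equation}\label{psi}
\sum_k\psi(u_{km}^*xu_{kl})
=\sum_k\frac{r_k}{r_m}\Tr(u_{kl}u_{km}^*\Theta x)=\delta_{lm}\psi(x).
\end{equation}
Put $y=(\psi\otimes\id)(Z)$. Then $y\ge(Y_0-\varepsilon)_+$, so $fyf\ne0$.

Let $(T_k)$ be a multiplet of spin $\ell$. Since
$1\otimes T_m=\sum_k(u_{km}^*\otimes1)\delta(T_k)$, we have
\begin{equation}\label{TZ}
(1\otimes T_m)Z=\sum_k(u_{km}^*\otimes1)\delta(T_k)Z
=\sum_{k,l}(u_{km}^*\otimes1)Z(u_{kl}\otimes T_l).
\end{equation}
Applying $\psi\otimes\id$ and using \eqref{psi}, we get $T_my=yT_m$. If
$\ell>2n_0$, each $u_{kl}$ maps $\bigoplus_{n\le n_0}\Hh_n$ into its orthogonal
complement. Then $\delta(T_k)Z=Z^{1/2}\delta(T_k)Z^{1/2}=0$, and \eqref{TZ}
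gives $T_my=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{centralizer}]
Let $\mathcal R$ be the $C^*$-algebra of $\bbt$-invariant elements of
$\B\cap\N'$, and let $\N(\nu)$ be the subspace of $\N$ of weight $\nu$. For
$y\in\mathcal R$ put
\[
\Omega(y)=\{\nu:\N(\nu)y\ne0\},\qquad
I(y)=\{s:\langle\Omega(y),\alpha_s^\vee\rangle\text{ is bounded}\}.
\]
Write $G_s$ for the quantum subgroup $SU_{q_s}(2)$. We claim:
\begin{itemize}
\item[$(*)$] if $f=f^*\in\mathcal R$ is not $G_s$-invariant, there is a nonzero
positive $f'\in\mathcal R$ with $I(f')\supset I(f)\cup\{s\}$.
\end{itemize}
Indeed, apply proposition~\ref{rankone} to the action of $G_s$, and average the
resulting element $y$ over $\bbt$. The average $\bar y$ lies in $\mathcal R$,
and $s\in I(\bar y)$. The element $f'=f\bar yf$ is the average of $fyf$, so it
is nonzero. Since $\Omega(f')\subset\Omega(f)\cap\Omega(\bar y)$, the claim
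follows.

An element fixed by every $G_s$ is fixed by $G_q$, by the injectivity recalled
in section~2. So the hypothesis and $(*)$ give a nonzero positive
$y\in\mathcal R$ with $I(y)\ne\emptyset$. Choose one with $I(y)$ maximal.
Suppose that $I(y)$ misses a simple root. The Dynkin diagram is connected, so
there are adjacent vertices $s\notin I(y)$ and $t\in I(y)$. By $(*)$ and
maximality, $y$ is $G_s$-invariant. Then $\{T\in\N:Ty=0\}$ is invariant under
$G_s$ and $\bbt$. The set $\Omega(y)$ is the set of weights of the quotient of
$\N$ by this subspace, so it is stable under the reflection in $\alpha_s$.
Hence both
\[
\langle\nu,\alpha_t^\vee\rangle\quad\text{and}\quad
\langle\nu,\alpha_t^\vee\rangle-\langle\nu,\alpha_s^\vee\rangle\langle\alpha_s,\alpha_t^\vee\rangle
\]
are bounded for $\nu\in\Omega(y)$. This gives $s\in I(y)$, a contradiction.
Therefore $\Omega(y)$ is finite.

Let $(T_k)$ be a multiplet of type $\lambda$ and let $e=\sum T_k^*T_k$. Then
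$ey=\sum T_k^*yT_k$, and only the indices with $\wt k\in\Omega(y)$ contribute.
By \eqref{mult},
\[
eE(y)\le C\,\frac{\dim V_\lambda}{d_\lambda}\,e,
\]
where $C$ depends only on $y$. By \eqref{qdim}, the coefficient on the right is
smaller than $\varepsilon=\half\|E(y)\|$ for almost all $\lambda$. The positive
elements $e$ and $E(y)$ commute, since $e$ is invariant and commutes with $y$.
So for these $\lambda$, the nonzero element $w=(E(y)-\varepsilon)_+$ satisfies
$ew=0$. Hence $T_kw=0$ for all $k$.
\end{proof}

\section{The main theorem}
Let $\bbs$ be an irreducible module over the Clifford algebra of $\mathfrak g$,
and let $D_q$ be the Dirac operator of~\cite{nt2} on $L_2(h)\otimes\bbs$.

\begin{thm}\label{main}
If $T$ commutes with $\pi(C(G_q))$ and $[\sign D_q,T]$ is compact, then $T$ is
a scalar. In particular this holds if $T$ commutes with $\pi(C(G_q))$,
preserves the domain of $D_q$, and $[D_q,T]$ is bounded.
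\end{thm}

We will deduce this from a general statement. Write
$L_2(h)=\bigoplus\bar V_\lambda\otimes V_\lambda$. A bi-equivariant operator on
$\Hh$ has the form $\bigoplus1\otimes F_\lambda$ with
$F_\lambda\in\End_{G_q}(V_\lambda\otimes V)$. Call it \textbf{central} if
$F_\lambda=1\otimes\tau(\lambda)$ with $\tau(\lambda)\in\End_{G_q}(V)$. From
now on $c$ denotes the projection of proposition~\ref{split}.

\begin{thm}\label{general}
Let $(\Hh,\pi,F)$ be a bi-equivariant Fredholm module of finite multiplicity.
Then $c\,\Cc(F)$ is finite dimensional, and $(1-c)F(1-c)$ is a compact
perturbation of a central operator.
\end{thm}

We first prove a result that needs equivariance on one side only. Define
unital completely positive $\pi(\A)'$-bimodule maps on $\Ll(\Hh)$ by
\[
\Psi_\lambda(x)=\sum_k\pi(u^\lambda_{k1})^*\,x\,\pi(u^\lambda_{k1}).
\]
A \textbf{symbol} of $F$ is a weak limit of $\Psi_{\lambda_n}(F)$ along a
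sequence $\lambda_n\to\infty$.

\begin{thm}\label{onesided}
Let $F$ be a bounded self-adjoint equivariant operator on $\Hh$.
\begin{enumerate}
\item Every symbol of $F$ is $\bbt$-invariant and commutes with $\Cc(F)$.
\item If $f$ is continuous, $\bbt$-invariant and commutes with $\Cc(F)$, then
$(1-c)f$ is equivariant.
\item If $\Hh=L_2(h)$ and some such $f$ is not equivariant, then
$\Cc(F)=\bbc$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Each $\Psi_\lambda(F)$ is $\bbt$-invariant, because
$\pi(u^\lambda_{k1})$ is a weight vector. If $\xi$ lies in a finite sum of
isotypic components, the vectors $\pi(u^\lambda_{k1})\xi$ are orthogonal to any
given component for large $\lambda$. Hence $\Psi_\lambda(K)\to0$ weakly for
compact $K$. Now use $[\Psi_\lambda(F),T]=\Psi_\lambda([F,T])$.

(2) Suppose not. Apply theorem~\ref{centralizer} to the algebra of continuous
operators on $(1-c)\Hh$ and its subalgebra $(1-c)\N$. We get a nonzero operator
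on $(1-c)\Hh$ whose range is annihilated by almost all $\N_\lambda$. This
contradicts the definition of $c$.

(3) By (2) we have $c\ne0$, and proposition~\ref{split} applies.
\end{proof}

Next we compute the symbols of bi-equivariant operators. Say that
$\lambda\to\infty$ \textbf{regularly} if $(\lambda,\alpha_s)\to\infty$ for all
$s$. The following lemma is a form of the known asymptotics of fusion
operators~\cite{ev}; see also~\cite{bgn} for related estimates.

\begin{lem}\label{highest}
Let $M$ be a finite dimensional unitary module. Let $\Pi_\lambda$ and
$\Pi'_\lambda$ be the projections of $V_\lambda\otimes M$ onto the span of the
highest weight vectors and onto $v_\lambda\otimes M$. Then
$\|\Pi_\lambda-\Pi'_\lambda\|\to0$ as $\lambda\to\infty$ regularly.
\end{lem}
\begin{proof}
We may take $M=V_\mu$. Put $\chi(\kappa)=(\kappa,\kappa+2\varrho)$, and let $R$
be the inverse of the flipped universal $R$-matrix on
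$V_\lambda\otimes V_\mu$. Then $R^*R$ acts on the component of type $\kappa$ as
$q^{\chi(\lambda)+\chi(\mu)-\chi(\kappa)}$. For a unit vector $w$ of weight
$\nu$, the vector $\zeta=v_\lambda\otimes w$ satisfies
$R\zeta=q^{-(\lambda,\nu)}\zeta$. Both facts are standard
\cite[section~2.6]{nt4}.

The isotypic components $\zeta_\theta$ of $\zeta$ have types
$\lambda+\nu+\theta$, where $\theta\ge0$ and $\nu+\theta$ is a weight of
$V_\mu$. Computing $\|R\zeta\|^2$ in two ways gives
\[
1=\sum_\theta\|\zeta_\theta\|^2\,q^{-2(\lambda,\theta)+\chi(\mu)-\chi(\nu+\theta)}.
\]
So $\zeta_\theta\to0$ for $\theta\ne0$, while $\zeta_0$ is a highest weight
vector. Hence $\|(1-\Pi_\lambda)\Pi'_\lambda\|\to0$. The rank of $\Pi_\lambda$
is at most $\dim M$, which is the rank of $\Pi'_\lambda$. The lemma follows.
\end{proof}

Let $F$ be a bounded bi-equivariant operator, not necessarily self-adjoint. The
operators $F_\lambda$ extend to a family $F_M\in\End_{G_q}(M\otimes V)$ which
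is natural in the module $M$. Consider the unitary
$\hat u^\mu=(\pi(u^\mu_{kl}))_{kl}$ on $V_\mu\otimes\Hh$. Products of matrix
coefficients are matrix coefficients of the tensor product. So
$\hat u^{\mu*}(1\otimes F)\hat u^\mu$ acts on
$V_\mu\otimes(\bar V_\lambda\otimes V_\lambda\otimes V)$ as
$F_{\mu\otimes\lambda}$ in the first, third and fourth factors. It follows that
all $[F,\pi(a)]$ are compact if and only if, for each $\mu$,
\begin{equation}\label{higson}
\|F_{\mu\otimes\lambda}-1\otimes F_\lambda\|\to0\qquad(\lambda\to\infty).
\end{equation}
Assume this. Let $\sigma(\lambda)\in\Ll(V)$ be the compression of $F_\lambda$
to $v_\lambda\otimes V$. Compressing \eqref{higson} to
$v_\mu\otimes v_\lambda\otimes V$ gives
$\sigma(\lambda+\mu)-\sigma(\lambda)\to0$. Every weight $\nu$ is a difference
of dominant weights, so
\begin{equation}\label{slow}
\sigma(\lambda+\nu)-\sigma(\lambda)\to0\qquad
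(\lambda\to\infty,\ \lambda+\nu\in\Lambda_+).
\end{equation}
Since $F_\lambda$ commutes with $\Pi_\lambda$, lemma~\ref{highest} gives
\begin{equation}\label{top}
F_\lambda(v_\lambda\otimes w)=v_\lambda\otimes\sigma(\lambda)w+o(1),\qquad
\|F_\lambda\|=\|\sigma(\lambda)\|+o(1)
\end{equation}
as $\lambda\to\infty$ regularly.

\begin{prop}\label{symbol}
If $\lambda_n\to\infty$ regularly and $\sigma(\lambda_n)\to\sigma$, then
$1\otimes\sigma$ is a symbol of $F$. It is a finite operator.
\end{prop}
\begin{proof}
On $\bar V_\kappa\otimes V_\kappa\otimes V$, the operator $\Psi_\lambda(F)$ is
given by the compression of $F_{\lambda\otimes\kappa}$ to
$v_\lambda\otimes V_\kappa\otimes V$. Let $w'\in V_\kappa$ have weight $\nu$.
By lemma~\ref{highest}, $v_\lambda\otimes w'$ is within $o(1)$ of a highest
weight vector of weight $\lambda+\nu$. Naturality and \eqref{top} give
\[
F_{\lambda\otimes\kappa}(v_\lambda\otimes w'\otimes w)
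=v_\lambda\otimes w'\otimes\sigma(\lambda+\nu)w+o(1).
\]
By \eqref{slow}, $\Psi_{\lambda_n}(F)\to1\otimes\sigma$. Finally
$\delta(1\otimes\sigma)=u^{V*}_{13}\sigma_3u^V_{13}$ lies in
$\A_f\odot\Ll(\Hh)$.
\end{proof}

To reach the walls of the Weyl chamber we use the random walk on $\Lambda_+$,
as in~\cite{iz}. Let $\phi_M$ be the state on $\Ll(M)$ with diagonal density
$r_k^{-1}/d_M$, where $d_M$ is the quantum dimension. Then
$\phi_{M\otimes M'}=\phi_M\otimes\phi_{M'}$. Let $N^\kappa_{\mu\lambda}$ be the
multiplicity of $V_\kappa$ in $V_\mu\otimes V_\lambda$. The value of
$\phi_{\mu\otimes\lambda}$ on the projection of type $\kappa$ is
$m_{\mu\lambda}(\kappa)=N^\kappa_{\mu\lambda}d_\kappa/(d_\mu d_\lambda)$. Since
$N^{\lambda+\mu-\theta}_{\mu\lambda}\le\wp(\theta)$, \eqref{qdim} gives
\begin{equation}\label{tight}
m_{\mu\lambda}(\lambda+\mu-\theta)\le C_0\,\wp(\theta)q^{2(\varrho,\theta)}.
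\end{equation}
The right side is summable in $\theta$ and does not depend on $\lambda$ or
$\mu$.

\begin{prop}\label{faithful}
Let $F$ be bi-equivariant and satisfy \eqref{higson}. If $\sigma(\lambda)\to0$
as $\lambda\to\infty$ regularly, then $F$ is compact.
\end{prop}
\begin{proof}
Put $t(\lambda)=\phi_{V_\lambda\otimes V}(F_\lambda^*F_\lambda)$. If
$V_\kappa\subset V_\lambda\otimes V$, then
$V_\lambda\subset V_\kappa\otimes\bar V$, so $d_\kappa\ge d_\lambda/d_V$. Hence
$\|F_\lambda\|^2\le d_V^2\,t(\lambda)$, and it suffices to show that
$t(\lambda)\to0$. For fixed $\mu$, \eqref{higson} gives
\[
t(\lambda)-\sum_\kappa m_{\mu\lambda}(\kappa)t(\kappa)\to0\qquad(\lambda\to\infty).
\]
By \eqref{top}, $t(\kappa)\to0$ as $\kappa\to\infty$ regularly. So by
\eqref{tight}, the sum tends to zero uniformly in $\lambda$ as $\mu\to\infty$
regularly.
\end{proof}

\begin{proof}[Proof of theorem~\ref{general}]
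The first assertion is part of proposition~\ref{split}. As $c$ is
bi-equivariant, $(1-c)\Hh=L_2(h)\otimes V_1$ for a submodule $V_1$ of $V$. Let
$F_1$ and $\sigma_1(\lambda)$ be the compressions of $F$ and $\sigma(\lambda)$.
By proposition~\ref{symbol} and theorem~\ref{onesided}, every limit point of
$\sigma_1(\lambda)$, as $\lambda\to\infty$ regularly, lies in
$\End_{G_q}(V_1)$.

Let $\tau(\lambda)$ be the image of $\sigma_1(\lambda)$ under a fixed linear
projection of $\Ll(V_1)$ onto $\End_{G_q}(V_1)$. Then
$\sigma_1(\lambda)-\tau(\lambda)\to0$ regularly. The function $\tau$ satisfies
\eqref{slow}, so the central operator $F_\tau$ defined by it satisfies
\eqref{higson}. By proposition~\ref{faithful}, $F_1-F_\tau$ is compact.
\end{proof}

We write $\Cc(F)^{\rm ev}$ for the even part of $\Cc(F)$ when the module is
even, and for $\Cc(F)$ itself when it is odd.

\begin{proof}[Proof of theorem~\ref{main}]
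Let $F=\sign D_q$, and let $F^{\rm cl}$ be the sign of the Dirac operator of
$G$ on $L_2(G)\otimes\bbs$. We use two facts.
\begin{itemize}
\item By \cite{nt2}, $F$ defines a bi-equivariant Fredholm module. After
$G_q$-modules are identified with $G$-modules,
$F_\lambda=\mathscr F_\lambda F^{\rm cl}_\lambda\mathscr F_\lambda^*$, where
$\mathscr F_\lambda$ is the unitary Drinfeld twist acting on
$V_\lambda\otimes\bbs$. This twist commutes with $1\otimes x$ for all
$x\in\End_G(\bbs)=\End_{G_q}(\bbs)$.
\item By \cite[corollary~3.4]{nt3}, a $KK$-equivalence between $C(G_q)$ and
$C(G)$ takes $[F]$ to $[F^{\rm cl}]$.
\end{itemize}
If $x\in\Ll(\bbs)$ and $[F^{\rm cl},1\otimes x]$ is compact, then $x$ commutes
with the principal symbol of $F^{\rm cl}$. That symbol is Clifford
multiplication, so $x$ is a scalar. By the first fact, the bi-equivariant
elements of $\Cc(F)$ are therefore scalars. In particular $c$ is $0$ or $1$.

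Suppose $c=0$. By theorem~\ref{general},
$\|F_\lambda-1\otimes\tau(\lambda)\|\to0$ with $\tau(\lambda)\in\End_G(\bbs)$.
The same then holds for $F^{\rm cl}_\lambda$. So $[F^{\rm cl},1\otimes g]$ is
compact for all $g\in G$, and $G$ acts on $\bbs$ by scalars. This is false.

Thus $c=1$, and $\Cc(F)$ is finite dimensional. By lemma~\ref{centre}, applied
to both actions, $\Cc(F)$ and $\Cc(F)^{\rm ev}$ have trivial centres. Say
$\Cc(F)^{\rm ev}\cong M_k(\bbc)$. A system of matrix units splits the Fredholm
module, up to compact perturbation, into $k$ equivalent summands. So $[F]$ is
divisible by $k$, and hence so is $[F^{\rm cl}]$. But $[F^{\rm cl}]$ pairs to
$\pm1$ with the Bott class of a coordinate ball in $G$. Therefore $k=1$. In the
even case, the grading acts on the matrix algebra $\Cc(F)$ by an inner
automorphism that fixes only the scalars. So $\Cc(F)=\bbc$ in this case too.
\end{proof}

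\begin{rem}
The central summand in theorem~\ref{general} cannot be omitted. By
\eqref{slow}, a central $F$ has compact commutator with right multiplication by
any element of $\A_f$.
\end{rem}

We close this section with an application of the one-sided theorem. For a
nonzero $\mu\in\Lambda_+$, let $Q_\mu$ be the projection of $L_2(h)$ onto the
closed span of the lowest weight rows of the matrices $u^{n\mu}$, $n\ge0$. It
is equivariant, and is the analogue of the Szeg\H{o} projection of a circle
bundle over a flag manifold.

\begin{cor}\label{szego}
$\Cc(Q_\mu)=\bbc$ for every $G$ and every nonzero $\mu\in\Lambda_+$.
\end{cor}
\begin{proof}
Let $b$ be the entry of $u^\mu$ in the lowest weight row and the highest weight
column. Grade $\A_f$ by $\deg u_{kl}=(\mu,\wt l)-(w_0\mu,\wt k)$. Different
degrees are orthogonal in $L_2(h)$, and $\deg b=0$. The range of $Q_\mu$ lies
in degrees $\le0$. By \cite{ks}, $b$ is normal, and $\gamma=b^*b$ satisfies
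$\gamma x=q^{-2\deg x}x\gamma$ for homogeneous $x$. Moreover $1=\|\gamma\|$ is
an isolated point of its spectrum. So $p=\lim\gamma^n$ is a nonzero projection,
and $p\ne1$ because $\epsilon(p)=0$.

Let $T\in\N$. Write $T\xi_h=(x_-+x_0+x_+)\xi_h$ according to the sign of the
degree. The vectors $b^n\xi_h$ lie in the range of $Q_\mu$ and tend weakly to
zero. Hence $(1-Q_\mu)b^nT\xi_h\to0$. It follows that $b^nx_+\xi_h\to0$, that
is, $px_+=0$. The commutation relation gives $px_-=0$ and $px_0=x_0p$. So
$Tp\xi_h=x_0p\xi_h$.

Thus $\N$, and with it $\Cc(Q_\mu)$, commutes with the projection $f$ onto the
closure of $\A p\xi_h$. As $\gamma$ is fixed by the modular group, $f$ is the
norm limit of the right multiplications by $\gamma^n$. These are
$\bbt$-invariant, and they are finite by lemma~\ref{core}. Since
$f\xi_h=p\xi_h\notin\bbc\xi_h$, the operator $f$ is not equivariant. Apply
theorem~\ref{onesided}(3).
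\end{proof}

\begin{rem}
For $SU(2)$ and the fundamental weight, $Q_\mu$ projects onto the span of the
$e^{(n)}_{nj}$, and corollary~\ref{szego} is the main theorem of~\cite{cp2}.
For the vector representation of $SU(\ell+1)$, the lowest weight row generates
$C(S_q^{2\ell+1})$. This algebra is stable under the modular group. So every
operator in its commutant on $L_2(S_q^{2\ell+1})$ is the restriction of an
element of $\pi(\A)'$ reduced by that subspace. The corollary therefore holds
on the odd dimensional quantum spheres as well.
\end{rem}

\section{Poincar\'e duality}
The central summand in theorem~\ref{general} has a large commutant, so the
question of duality needs one more argument. We use the Markov operators
\[
\Phi_\mu(x)=(\phi_\mu\otimes\id)\bigl(\hat u^{\mu*}(1\otimes x)\hat u^\mu\bigr)
=\sum_{k,l}\frac{1}{r_ld_\mu}\,\pi(u^\mu_{kl})^*\,x\,\pi(u^\mu_{kl}).
\]
They are unital completely positive $\pi(\A)'$-bimodule maps, and by
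\eqref{orth} they preserve equivariance. The partial trace $\phi_\mu\otimes\id$
takes the projection of type $\kappa$ in $V_\mu\otimes V_\lambda$ to the scalar
$m_{\mu\lambda}(\kappa)$. So $\Phi_\mu$ takes the central operator given by
$\tau$ to the central operator given by
\begin{equation}\label{walk}
\lambda\mapsto\sum_\kappa m_{\mu\lambda}(\kappa)\tau(\kappa).
\end{equation}

\begin{thm}\label{nodual}
Let $(\Hh,\pi,F)$ be a bi-equivariant Fredholm module of finite multiplicity
over $C(G_q)$. Then the index map $K_*(\Cc(F)^{\rm ev})\to\bbz$ defined by $F$
is zero. Consequently the module has no rational Poincar\'e dual, and does not
extend to a $K$-homology fundamental class.
\end{thm}
\begin{proof}
Conjugation by the grading preserves each $\N_\lambda$, so $c$ is even. We
treat the summands $c\Hh$ and $(1-c)\Hh$ separately.

On $c\Hh$ the algebra $c\,\Cc(F)^{\rm ev}$ is finite dimensional. Its $K_1$
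group vanishes, and its $K_0$ group is rationally spanned by its central
projections. By lemma~\ref{centre}, such a projection has the form
$1\otimes z$. In the even case, the compression of $F^+$ by $1\otimes z$ is a
direct sum over $\lambda$ of maps between spaces of dimensions
$(\dim V_\lambda)^2\dim zV^\pm$. It is Fredholm, so $\dim zV^+=\dim zV^-$, and
its index is zero.

For the other summand, we may assume that $F$ is a compact perturbation of a
central operator given by a function $\tau$. By \eqref{slow} and \eqref{tight},
the function \eqref{walk} equals $\tau(\lambda+\mu)+o(1)$ as $\mu\to\infty$,
uniformly in $\lambda$. Apply the same estimate to the characteristic function
of a finite set and use positivity. This gives $\|\Phi_\mu(K)\|\to0$ for every
compact $K$. Since $\tau(\lambda)^2\to1$, we obtain
\[
\|\Phi_\mu(F)^2-1\|\to0,\qquad
\|[\Phi_\mu(F),T]\|=\|\Phi_\mu([F,T])\|\to0\quad(T\in\Cc(F)).
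\]
Also $\Phi_\mu(F)-F$ is compact. So for large $\mu$, the symmetries
$\sign\Phi_\mu(F)$ define the same index map as $F$, and they commute
asymptotically in norm with $\Cc(F)$. The Fredholm operator attached to a given
projection or unitary is then invertible for large $\mu$. Its index is zero.

Finally, let $\rho:\B\to\Cc(F)^{\rm ev}$ be any representation. We have shown
that $[1]\in K_0(\A)$ pairs to zero with all of $K_*(\B)$ under the
intersection form. The class $[1]$ has infinite order because $\epsilon(1)=1$.
So the form is degenerate over $\mathbb{Q}$.
\end{proof}

For the examples we need the modular conjugation for $SU_q(2)$, which was
computed in~\cite{cp2}:
\begin{equation}\label{J}
Je^{(n)}_{ij}=(-1)^{2n+i+j}e^{(n)}_{-i,-j}.
\end{equation}

\begin{ex}\label{infinite}
Theorem~\ref{nodual} fails in infinite multiplicity, already for $SU_q(2)$. On
$L_2(h)\otimes L_2(h)$, put $\pi=\Delta$ and
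$\rho(a)=(J\otimes J)\Delta(a^*)(J\otimes J)$. These are commuting
representations of $\A$ and $\A^{\rm op}$. The representation $\pi$ is
covariant for $W$ on the first factor and for $U^0$ on the second.

Fix a nonzero real smooth function $\varphi$ supported in $[-\half,\half]$. For
large $n$, let $\eta_n$ be the unit vector proportional to
$(\varphi(m/n))_{m=-n,\dots,n}$. For small $n$ take any unit vector. Let $Q$ be
the projection onto the span of the vectors
\[
\zeta^{(n)}_{ij}=\sum_m\eta_n(m)\,e^{(n)}_{im}\otimes e^{(n+\half)}_{m+\half,j}.
\]
The two actions affect only the indices $i$ and $j$, so $Q$ commutes with both.

We have $\Delta(\alpha)=\alpha\otimes\alpha-q\beta^*\otimes\beta$ and
$\Delta(\beta)=\beta\otimes\alpha+\alpha^*\otimes\beta$. Use \eqref{appj} in
the first factor and \eqref{appi} in the second. Up to $O(q^{n/2})$, each of
the four terms moves both spins and both inner indices by the same amount
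$\pm\half$, with a coefficient independent of $m$. So do their adjoints. The
shifted vector $\eta_n$ differs from $\eta_{n\pm\half}$ by $O(1/n)$. Hence
$[Q,\pi(a)]$ is compact for all $a$. By \eqref{J}, the projection
$Q'=(J\otimes J)Q(J\otimes J)$ has the same form as $Q$, with $\varphi$
reflected and $m-\half$ in place of $m+\half$. So $[Q',\pi(a)]$ is compact, and
hence so is $[Q,\rho(a)]$.

Let $u$ be the fundamental representation. The compression of $\pi(u)$ by $Q$,
or by $Q'$, is a Fredholm operator
\[
\bigoplus_nV_n\boxtimes(V_\half\otimes V_{n+\half})\longrightarrow
\bigoplus_n(V_n\otimes V_\half)\boxtimes V_{n+\half}
\]
which intertwines the actions of $SU_q(2)\times SU_q(2)$. The two sides have
the same multiplicities, except that the trivial module occurs once on the left
and does not occur on the right. So the index is $1$. Since $K_0(\A)=\bbz[1]$
and $K_1(\A)\cong\bbz$, the intersection form of $F=2Q-1$ is unimodular.
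\end{ex}

\section{The summability threshold for $SU_q(2)$}
In this section $G=SU(2)$ and $\Hh=L_2(h)$. Let $F$ be an equivariant
self-adjoint unitary. We call it \textbf{$p$-summable} if $[F,\alpha]$ and
$[F,\beta]$ lie in the Schatten class $\Ll^p$, and \textbf{nontrivial} if
neither $F-1$ nor $F+1$ is compact. By \eqref{appi}, the operator considered
in~\cite{cp2} is $1$-summable.

\begin{thm}\label{threshold}
If $F$ is nontrivial and $p$-summable for some $p<2$, then $\Cc(F)=\bbc$. There
is a nontrivial $2$-summable $F$ with $\Cc(F)\supset J\pi(\A)J$.
\end{thm}
\begin{proof}
We may assume $1<p<2$. Let $\Phi$ be the Markov operator of the fundamental
representation. The operator $K=\Phi(F)-F$ is self-adjoint, equivariant and in
$\Ll^p$. Let $\kappa_n$ be its norm on $\Hh_n$. Each eigenvalue on $\Hh_n$ has
multiplicity at least $2n+1$, so $\sum(2n+1)\kappa_n^p<\infty$. Since
$\sum(2n+1)^{-1/(p-1)}<\infty$, H\"older's inequality gives
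$\sum\kappa_n<\infty$. Regard $\kappa$ as a central operator. Then
$-\kappa\le K\le\kappa$.

By \eqref{walk}, $\Phi$ acts on central operators as a birth and death chain.
Its upward transition probabilities are
$d_{n+\half}/(d_nd_\half)\ge(1+q^2)^{-1}>\half$. So its Green function $g(n,k)$
is bounded, and tends to zero as $n\to\infty$ for each $k$. Hence
\[
\sum_{m\ge0}\Phi^m(\kappa)=\sum_kg(\cdot,k)\kappa_k
\]
vanishes at infinity, and the series on the left converges in norm by Dini's
theorem. It follows that $\Phi^m(F)$ converges in norm to a self-adjoint
equivariant operator $F_\infty$, with $\Phi(F_\infty)=F_\infty$ and
$F_\infty-F$ compact. The same argument for finitely supported $\kappa$ shows
that $\|\Phi^m(K')\|\to0$ for every compact $K'$. So $F_\infty$ commutes with
$\Cc(F)$.

Suppose that $F_\infty^2=1$. Then
\[
\sum_{k,l}\frac1{r_ld_\half}[F_\infty,u_{kl}]^*[F_\infty,u_{kl}]
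=\Phi(F_\infty^2)-F_\infty^2=0 .
\]
So $F_\infty$ is an equivariant element of $\pi(\A)'$, hence equal to $\pm1$.
This contradicts nontriviality. Therefore $1-F_\infty^2$ is a nonzero compact
operator, and it has a nonzero spectral projection $w$ of finite rank. The map
$T\mapsto Tw$ on $\N$ is equivariant and has finite dimensional range. So it
kills almost all $\N_\lambda$. Thus $c\ne0$, and $\Cc(F)=\bbc$ by
proposition~\ref{split}.

For the second assertion, fix a nonzero real smooth function $\varphi$
supported in $[1,2]$. For large $n$, let $\eta_n$ be the unit vector
proportional to $(\varphi(k/\log n))_{k\ge0}$. Let $Q$ be the projection onto
the span of the vectors $\sum_k\eta_n(k)e^{(n)}_{n-k,j}$, and put $F=2Q-1$.
This operator is equivariant and nontrivial. We have
\[
\|\eta_{n+\half}-\eta_n\|=O\Bigl(\frac1{n\log n}\Bigr),\qquad
\|\eta_n(\cdot+1)-\eta_n\|=O\Bigl(\frac1{\log n}\Bigr).
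\]
Let $a$ be one of $\alpha,\beta,\alpha^*,\beta^*$. The approximations
\eqref{appi} preserve $k=n-i$. So on $\Hh_n$, the operator $(1-Q)aQ$ has rank
at most $2n+1$ and norm $O(1/(n\log n))$. Since
$\sum1/(n\log^2n)<\infty$, the operator $F$ is $2$-summable.

By \eqref{appi} and \eqref{J}, up to weights $O(q^k)$, the operator $JaJ$
shifts $k$ by $\pm1$ with coefficients independent of $k$. So on $\Hh_n$, the
operator $(1-Q)JaJQ$ has norm $O(q^{\log n}+1/\log n)$. It maps $\Hh_n$ into
$\Hh_{n-\half}\oplus\Hh_{n+\half}$, and is therefore compact. Hence
$JaJ\in\Cc(F)$.
\end{proof}

\begin{rem}
The last operator is not diagonal in the basis $e^{(n)}_{ij}$, so it lies
outside the class treated in \cite{cp1,cp2}. It shows that equivariance on one
side alone does not force $\Cc(F)$ to be small. Some further hypothesis, as in
theorems~\ref{general}, \ref{onesided} and~\ref{threshold}, is needed.
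\end{rem}

\end{document}
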